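\documentclass[abstracton]{scrartcl}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathcal R}

\title{Topological minor universality is undecidable, even for planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lehner and Krill showed that no countable planar graph contains all countable planar graphs as topological minors, while Lehner found such universal graphs for locally finite planar graphs and for planar graphs of bounded degree. We show that there is no effective criterion separating the two kinds of behaviour. It is undecidable, and in fact $\Pi^1_1$-hard, whether the planar graphs avoiding finitely many given connected subgraphs have a universal element with respect to the topological minor relation. The same holds without planarity.

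Both results persist under a fixed bound on the maximum degree. In that setting the problem is known to be decidable for the subgraph relation, and we prove that for the minor relation a universal element always exists.
\end{abstract}

\section{Introduction}

Given a class $\G$ of graphs and a notion of containment, a \emph{universal element} of $\G$ is a member of $\G$ which contains every member. All graphs in this paper are countable.

Planar graphs show how much depends on the notion of containment. They have no universal element for the subgraph relation, by a theorem of Pach \cite{pach}, but they have one for the minor relation, by a theorem of Diestel and K\"uhn \cite{dk}. For the topological minor relation, which lies in between, Lehner \cite{lehner} and Krill \cite{krill} independently proved that there is none. Lehner did so by strengthening a result of Huynh et al.\ \cite{huynh}. He also constructed universal elements for the locally finite planar graphs, and for the planar graphs of any given maximum degree.

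So for topological minors some natural classes of planar graphs have a universal element and others do not, and one would like a criterion. The usual testing ground for such criteria is the following. For a finite set $\C$ of finite connected graphs, a graph is \emph{$\C$-free} if it has no subgraph isomorphic to a member of $\C$. Cherlin, Shelah and Shi \cite{css} asked for an algorithm which decides whether there is a universal $\C$-free graph with respect to the induced subgraph relation. For topological minors, Krill \cite{krill} gave an explicit criterion when $\C$ consists of a single graph. We show that no effective criterion covers all finite sets.

\begin{theorem}\label{thm:main}
No algorithm decides, given a finite set $\C$ of finite connected graphs, whether the class of planar $\C$-free graphs has a universal element with respect to the topological minor relation. The same is true for the class of all $\C$-free graphs.
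\end{theorem}

We prove a stronger statement. Let $T_0,T_1,\dots$ be a standard enumeration of the primitive recursive trees of finite sequences of natural numbers. The set of those $e$ for which $T_e$ has no infinite branch is $\Pi^1_1$-complete, see \cite[Chapter 16]{rogers}. The next theorem therefore implies Theorem \ref{thm:main}. It also shows that neither problem is arithmetical, so no oracle for a finitely iterated halting problem would help.

\begin{theorem}\label{thm:reduction}
There are an integer $d$ and an algorithm which computes from $e$ a finite set $\C_e$ of finite connected graphs, containing the star $K_{1,d}$, with the following properties.
\begin{enumerate}[label=(\arabic*)]
\item If $T_e$ has an infinite branch, then no $\C_e$-free graph contains all planar $\C_e$-free graphs as topological minors.
\item If $T_e$ has no infinite branch, then both the planar $\C_e$-free graphs and the $\C_e$-free graphs have a universal element with respect to the topological minor relation.
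\end{enumerate}
\end{theorem}

The degree bound shows that this difficulty is not inherited from the subgraph relation. When $\C$ contains a star, the existence of a universal $\C$-free graph with respect to subgraphs is decidable, see \cite{cherlin} and the introduction of \cite{cs}. Nor is it inherited from the minor relation, as we show in Section \ref{sec:minor}.

\begin{theorem}\label{thm:minor}
Let $\C$ be a finite set of finite connected graphs which contains a star. Then both the planar $\C$-free graphs and the $\C$-free graphs have a universal element with respect to the minor relation.
\end{theorem}

Thus for bounded degree the problem is decidable for subgraphs, trivial for minors, and highly undecidable for the relation between them.

The closest undecidability result in the literature is due to Cherlin \cite{cherlin}, who encodes the domino problem using forbidden \emph{induced} subgraphs. Related encodings appear in \cite{braunfeld,sz}. Our classes are closed under taking subgraphs, so they contain every fragment of an encoded computation, and these fragments can be recombined in uncountably many ways. For the subgraph relation this would destroy universality regardless of the computation. We arrange that an edge is prevented from being subdivided only if a complete and correct computation leads up to it. All other parts of a graph can then be routed through one fixed network.

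Several ingredients are borrowed. The counting argument in Section \ref{sec:no} goes back to Pach \cite{pach}. The way rigidity spreads from a single vertex is reminiscent of the algebraic closure operator of \cite{css}. Parallel paths are used to control topological embeddings in both \cite{lehner} and \cite{krill}, and the networks in Section \ref{sec:yes} adapt constructions from these two papers.

\section{Preliminaries}

A \emph{topological embedding} of $H$ in $G$ maps the vertices of $H$ injectively to vertices of $G$, and maps each edge to a path joining the images of its ends. No inner vertex of such a path may be the image of a vertex or lie on another such path. If there is a topological embedding, then $H$ is a \emph{topological minor} of $G$. A \emph{bundle} between two vertices is a set of paths of length two joining them.

Drawings use polygonal arcs and may have accumulation points. We need the following theorem of Dirac and Schuster \cite{ds}.

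\begin{theorem}\label{thm:ds}
If every finite subgraph of a countable graph $G$ is planar, then $G$ is planar.
\end{theorem}

A \emph{queue machine} has finitely many states, letters and transitions. One transition $\sigma$, the \emph{start}, has a target state and writes one letter. Every other transition has a source state and a different target state, reads one letter, and writes a word of one or two letters.

A \emph{computation} is a finite or infinite sequence $\alpha=(\tau_0,\tau_1,\dots)$ of transitions with $\tau_0=\sigma$ which satisfies the following for every $n\geq1$. The source of $\tau_n$ is the target of $\tau_{n-1}$, and $\tau_n$ reads the $n$-th letter of $w_0w_1\cdots w_{n-1}$, where $w_i$ is the word written by $\tau_i$. We think of the letters which have been written but not yet read as the content of a queue.

The next lemma is a routine simulation.

\begin{lemma}\label{lem:machine}
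There are a queue machine and a computable sequence $\beta_0,\beta_1,\dots$ of finite computations such that $\beta_e$ extends to uncountably many infinite computations if and only if $T_e$ has an infinite branch.
\end{lemma}

\begin{proof}
Counter machines can compute every recursive function \cite{minsky}. Hence there is a counter machine with a binary choice instruction which, started with all counters at zero, behaves as follows. It reads its successive choices as a word
\[
1^e\,0\,1^{n_1}\,0\,1^{n_2}\,0\cdots .
\]
After each complete block $1^{n_i}0$ it tests whether $(\lfloor n_1/2\rfloor,\dots,\lfloor n_i/2\rfloor)\in T_e$. It halts if the test fails, and otherwise goes on to its next choice.

Consider the infinite runs whose choices begin with $1^e0$. Countably many of them choose $1$ from some point on. Each of the others determines an infinite branch of $T_e$, and each branch arises from uncountably many runs.

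Suppose that there are $r$ counters. We simulate the machine with the letters $\{0,1\}^r\cup\{\#\}$, where the start writes $\#$. The value of the $i$-th counter is the number of letters in the queue whose $i$-th coordinate is $1$.

Whenever the queue machine reads $\#$, its state records the current instruction and which counters are zero. It selects an action permitted by that instruction and writes the zero vector followed by $\#$. Until it meets $\#$ again, it copies letters. While doing so it performs the increment or decrement, if any, on the first suitable letter, and notes which counters are now zero. A parity bit in the state makes the source and target of each transition different.

The only nondeterminism comes from the choice instruction, so infinite computations correspond bijectively to infinite runs. Let $\beta_e$ be the computation which ends upon making the choices $1^e0$.
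\end{proof}

This queue machine is fixed for the rest of the paper.

\section{No universal graph}\label{sec:no}

In this section we define the sets $\C_e$ and prove the first part of Theorem \ref{thm:reduction}. We begin with the graphs which represent single transitions.

A \emph{fan of order $k$} with \emph{centre} $v$ is the union of $k$ paths $vx_jy_j$, where $v,x_1,\dots,x_k$ are pairwise distinct and different from all $y_j$. The $x_j$ are its \emph{middle vertices}. The $y_j$, which need not be distinct, are its \emph{ports}. The \emph{multiplicity} of a port is the number of these paths which end in it.

\begin{observation}\label{obs:fan}
In a triangle-free graph, a vertex is the centre of a fan of order $k$ if and only if it has at least $k$ neighbours of degree at least $2$.
\end{observation}

Choose pairwise distinct integers, all at least $3$: one for each state, one for each transition other than $\sigma$, and one for each pair consisting of a transition and a position in the word it writes. Let $S$ be their sum and let $\Delta=2S+1$.

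For a transition $\tau\neq\sigma$, a \emph{$\tau$-step} is a fan of order $\Delta$ with exactly the following ports:
\begin{itemize}
\item an \emph{entry} and an \emph{exit}, whose multiplicities are the numbers of the source and the target of $\tau$,
\item an \emph{input}, whose multiplicity is the number of $\tau$,
\item an \emph{output} for each position in the word written by $\tau$, whose multiplicity is the corresponding number,
\item a \emph{spare}, in which all remaining paths end.
\end{itemize}
A \emph{$\sigma$-step} is defined in the same way, except that it has order $\Delta+1$ and has no entry and no input.

The multiplicity of a spare lies strictly between $S$ and $\Delta$. Hence the multiplicities of a step determine its transition and the roles of all its ports. A step \emph{reads} the letter read by its transition, and \emph{writes} the corresponding letter at each output.

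We use three further terms.
\begin{itemize}
\item A step $F'$ \emph{follows} a step $F$ if $F'$ has order $\Delta$ and its centre is the exit of $F$.
\item A vertex $y$ \emph{succeeds} a vertex $x$ if they are the second and the first output of one step, or if $x$ is the last output of a step and $y$ is the first output of a step following it.
\item A step \emph{creates} its exit, its outputs and its spare. A $\sigma$-step also creates its centre.
\end{itemize}

Fix $e$ and write $\beta=\beta_e=(\rho_0,\dots,\rho_b)$. Let $\G$ be the class of all graphs $G$ which satisfy the conditions below. Fans and steps are understood to be subgraphs of $G$, not necessarily induced.

\begin{enumerate}[label=(C\arabic*)]
\item\label{c:degree} There is no triangle, and no vertex has degree greater than $\Delta+1$.
\item\label{c:start} Every fan of order $\Delta+1$ is a $\sigma$-step.
\item\label{c:next} Let $F$ be a $\tau$-step, and let $F'$ be a fan of order $\Delta$ centred at the exit of $F$. Then $F'$ is a $\tau'$-step for some $\tau'$ whose source is the target of $\tau$, and the entry of $F'$ is the centre of $F$. If $\tau=\sigma$, then the input of $F'$ is the output of $F$.
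\item\label{c:full} Every edge incident with the centre, a middle vertex or the spare of a step belongs to that step.
\item\label{c:cell} If $x$ is an output of a step $F$ and the input of a step $F'$, then $F'$ reads the letter which $F$ writes at $x$, and every edge at $x$ belongs to $F\cup F'$.
\item\label{c:queue} If $F'$ follows $F$, and $y$ succeeds the input of $F$, then $y$ is the input of $F'$.
\item\label{c:create} No vertex is created by two different steps.
\item\label{c:prefix} Let $n\leq b$, let $F_0$ be a $\sigma$-step, and let $F_i$ follow $F_{i-1}$ for $1\leq i\leq n$. Then $F_n$ is a $\rho_n$-step.
\end{enumerate}

Every violation of one of these conditions is witnessed by a connected subgraph with at most $N=(b+5)(2\Delta+3)$ vertices, and it remains a violation in every supergraph of the witness. Let $\C_e$ consist of all connected graphs with at most $N$ vertices which violate one of the conditions. Then $\G$ is the class of $\C_e$-free graphs. The set $\C_e$ is computable from $e$ and contains $K_{1,d}$ for $d=\Delta+2$.

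By \ref{c:full}, a step in a member of $\G$ consists of all edges incident with its centre or with a neighbour of its centre. In particular, each vertex is the centre of at most one step.

Next we associate a graph $H(\alpha)$ with every computation $\alpha=(\tau_0,\tau_1,\dots)$. Take vertices $c_n$, $c_{n+1}$ and $s_n$ for every index $n$ of $\alpha$, and \emph{cells} $z_1,z_2,\dots$, one for each letter of $w_0w_1\cdots$. Join these vertices by bundles with new middle vertices, so that $c_n$ becomes the centre of a $\tau_n$-step $F_n$ with the following ports:
\begin{itemize}
\item exit $c_{n+1}$ and spare $s_n$,
\item the cells of the letters of $w_n$ as outputs,
\item if $n\geq1$, entry $c_{n-1}$ and input $z_n$.
\end{itemize}
The steps $F_n$ and $F_{n+1}$ share the bundle between their centres.

\begin{lemma}\label{lem:H}
The graph $H(\alpha)$ is planar, and the $F_n$ are its only steps. If $\alpha$ extends $\beta$, then $H(\alpha)\in\G$.
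\end{lemma}

\begin{proof}
All vertices other than the centres of the $F_n$ have degree less than $\Delta$. Hence every fan of order at least $\Delta$ is either some $F_n$, or is obtained from $F_0$ by omitting one path. A fan of the latter kind has order $\Delta$ and only three ports, so it is not a step, and its centre is not an exit. Since $H(\alpha)$ is bipartite, \ref{c:degree}--\ref{c:prefix} now follow directly from the construction when $\alpha$ extends $\beta$.

For planarity, Theorem \ref{thm:ds} allows us to assume that $\alpha$ is finite. Replace each bundle by a single edge, delete the spares, the unread cells and the last exit, and suppress the remaining cells. None of this affects planarity. What remains is a path $c_0\dots c_m$ together with an edge $c_{p(n)}c_n$ for each $1\leq n\leq m$, where $F_{p(n)}$ is the step which has $z_n$ as an output. The function $p$ is non-decreasing and satisfies $p(n)<n$.

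Draw this multigraph vertex by vertex, so that after adding $c_n$ the cycle formed by $c_{p(n)}\dots c_n$ and the edge $c_{p(n)}c_n$ bounds a face. Both $c_n$ and $c_{p(n+1)}$ lie on this cycle. We can therefore draw $c_{n+1}$ and its two edges in that face, and one of the two resulting faces is as required.
\end{proof}

The following lemma says that a member of $\G$ cannot contain a proper subdivision of $H(\alpha)$.

\begin{lemma}\label{lem:rigid}
Let $U\in\G$, let $\alpha$ be an infinite computation, and let $\iota$ be a topological embedding of $H(\alpha)$ in $U$. Then $\iota$ maps every edge to a single edge, and $\alpha$ is determined by $U$ and $\iota(c_0)$.
\end{lemma}

\begin{proof}
The paths which make up $F_n$ are mapped to internally disjoint paths of length at least two starting at $\iota(c_n)$. The first two edges of each of these paths together form a fan $F_n'$, which has the same order as $F_n$.

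Suppose that $F_n'$ is a step. If one of the image paths had length greater than two, its third vertex would be a port of $F'_n$ of multiplicity one, and steps have no such ports. So $F_n'$ is the whole image of $F_n$, and it is a $\tau_n$-step with exit $\iota(c_{n+1})$. By \ref{c:next}, $F'_{n+1}$ is then a step as well. As $F_0'$ is a step by \ref{c:start}, induction shows that each $F_n'$ is a $\tau_n$-step and is the image of $F_n$.

Finally, $F_0'$ is the only step centred at $\iota(c_0)$, and $F_{n+1}'$ is the only step centred at the exit of $F_n'$. Hence $\iota(c_0)$ determines every $\tau_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduction} (1)]
By Lemma \ref{lem:machine}, there are uncountably many infinite computations $\alpha$ extending $\beta$. By Lemma \ref{lem:H}, the graphs $H(\alpha)$ are planar members of $\G$. By Lemma \ref{lem:rigid}, a countable graph in $\G$ contains $H(\alpha)$ as a topological minor for only countably many $\alpha$.
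\end{proof}

\section{A universal planar graph}\label{sec:yes}

A member of $\G$ may contain many steps which belong to no computation. In this section we show that only those which can be reached from a $\sigma$-step need to be kept intact.

Let $G\in\G$ and let $F_0$ be a $\sigma$-step in $G$. At most one step follows any given step, so there is a unique maximal sequence $F_0,F_1,\dots$ in which each step follows the previous one. We call the union of these steps a \emph{thread} of $G$, and we call the $F_n$ the \emph{steps of the thread}.

\begin{lemma}\label{lem:thread}
The threads of a graph $G\in\G$ are pairwise disjoint. Each of them is isomorphic to $H(\alpha)$ for a computation $\alpha$, with the steps of the thread corresponding to those of $H(\alpha)$. If a thread is infinite, then $\alpha$ extends $\beta$ and the thread is a component of $G$.
\end{lemma}

\begin{proof}
Let $F_0,F_1,\dots$ be the steps of a thread. Let $\tau_n$, $c_n$, $c_{n+1}$ and $s_n$ be the transition, centre, exit and spare of $F_n$. List the outputs of $F_0,F_1,\dots$ in order as $z_1,z_2,\dots$. By \ref{c:next}, the states of consecutive transitions match, and the entry of $F_n$ is $c_{n-1}$.

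We claim that the input of $F_n$ is $z_n$. For $n=1$ this is part of \ref{c:next}. Suppose that it holds for $n$ and that $F_{n+1}$ exists. The steps $F_0,\dots,F_n$ have at least $n+1$ outputs, so $z_{n+1}$ exists and succeeds $z_n$. By \ref{c:queue} it is the input of $F_{n+1}$. This proves the claim, and \ref{c:cell} now shows that $\alpha=(\tau_0,\tau_1,\dots)$ is a computation.

A step follows at most one step, namely the one centred at its entry, and a $\sigma$-step follows none. Hence no step occurs twice in one thread or in two different threads. Every $c_n$, $s_n$ and $z_k$ is created by a step of its thread, and the vertices created by a single step are distinct. By \ref{c:create}, these vertices are therefore pairwise distinct, even across different threads.

All of them have degree at least $3$, whereas by \ref{c:full} every middle vertex has degree $2$ in $G$. So a middle vertex is different from all of them and lies in a bundle between just one pair of them. Also by \ref{c:full}, the steps $F_n$ and $F_{n+1}$ contain the same bundle between $c_n$ and $c_{n+1}$. Thus the thread is a copy of $H(\alpha)$, and different threads are disjoint.

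If the thread is infinite, then $\alpha$ extends $\beta$ by \ref{c:prefix}. Moreover, every vertex of the thread is a centre, a middle vertex, a spare, or both an output and an input. By \ref{c:full} and \ref{c:cell}, the thread contains all edges at its vertices.
\end{proof}

We will cut the components without an infinite thread into finite parts. A \emph{piece} is a finite connected graph with a finite number of \emph{stubs}, or half-edges, at each vertex. Let $\R$ be a set of pieces. A graph is \emph{assembled from $\R$} if it arises from disjoint copies of pieces in $\R$ by pairing up all stubs to form edges.

An \emph{$\R$-network} is a graph consisting of disjoint copies of pieces in $\R$ and further vertices, called \emph{junctions}, such that
\begin{itemize}
\item each stub is an edge to a junction, and all other edges outside the pieces join two junctions,
\item every junction has degree at most $4$,
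\item every cycle through a junction has length at least $5$.
\end{itemize}
The last condition can always be met by subdividing every edge outside the pieces four times. We do this tacitly in the next proof.

Part (1) of the following lemma uses the idea of Krill's universal graph of bounded degree \cite{krill}. Part (2) adapts Lehner's face-by-face embedding with loose ends \cite{lehner}, with whole pieces in place of single vertices.

\begin{lemma}\label{lem:network}
Let $\R$ be a countable set of pieces.
\begin{enumerate}[label=(\arabic*)]
\item Some $\R$-network contains every connected graph assembled from $\R$ as a topological minor.
\item Some planar $\R$-network contains every connected planar graph assembled from $\R$ as a topological minor.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take infinitely many copies of each piece and extend each stub to a ray. Join every two of these rays by an edge, using no vertex twice and no vertex of a piece. Given an assembled graph, map its pieces to distinct copies. Route each edge formed by two stubs along the two corresponding rays and the edge between them. No ray is used twice, so this is a topological embedding.

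For (2) we work on the oriented sphere. An \emph{$r$-disc} is a closed disc with $r\geq0$ boundary points, its \emph{terminals}, numbered clockwise. A \emph{move} in an $r$-disc $D$ consists of
\begin{itemize}
\item a crossing-free drawing of one piece $R\in\R$, without its stubs, in the interior of $D$,
\item finitely many disjoint \emph{inner discs} with terminals, lying in the interior of $D$ and avoiding $R$,
\item arcs in $D$ whose ends are terminals or vertices of $R$, and whose interiors avoid each other, $R$, the inner discs and the boundary of $D$.
\end{itemize}
We require that each terminal is an end of exactly one arc, and that the ends of arcs at a vertex of $R$ correspond to its stubs.

Two moves are \emph{equivalent} if they are related by an orientation-preserving homeomorphism which respects the numbering of the terminals of $D$. A move is a finite polygonal drawing, so there are only countably many equivalence classes. Enumerate them for each $r$.

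We now draw the network. Certain discs are given a positive integer as an \emph{index}, starting with a single $0$-disc of index $1$. An $r$-disc $D$ of index $m$ is processed as follows.
\begin{enumerate}[label=(\roman*)]
\item Choose disjoint $r$-discs $D'$ and $D''$ in the interior of $D$.
\item Join the terminals of $D$ to the equally numbered terminals of $D'$ by disjoint arcs in $D$ which avoid $D''$ and the interior of $D'$. Do the same with $D'$ and $D''$ interchanged. Choose the two systems of arcs so that they meet only in the terminals of $D$ and in finitely many crossings.
\item Give $D'$ the index $m+1$. Draw the $m$-th move in $D''$, if there is one, and give its inner discs the index $1$.
\end{enumerate}
Repeat this in rounds, so that every indexed disc is eventually processed. Later rounds only draw inside unprocessed discs, so each arc is crossed finitely often and no piece is ever crossed. Turning all terminals and crossings into junctions gives a planar $\R$-network $U$. It has the following property.
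\begin{itemize}
\item[$(*)$] For every $r$-disc $D$ of index $1$ and every move in $D$, there is an equivalent move which is drawn in a smaller disc. The terminals of that disc are joined to the equally numbered terminals of $D$ by disjoint paths of $U$ running between the two boundaries.
\end{itemize}
Indeed, to reach the $m$-th move we pass $m-1$ times to $D'$ and then to $D''$.

Let $G$ be connected, planar and assembled from $\R$. Fix a drawing of $G$ and subdivide once each edge formed by two stubs. Enumerate the pieces as $R_1,R_2,\dots$ so that each piece after the first is joined to an earlier one. Let $G_n$ be the plane graph induced by $R_1,\dots,R_n$ and the subdividing vertices adjacent to them. Subdividing vertices of degree one in $G_n$ are its \emph{loose ends}. As $G_n$ is connected, each of its faces is an open disc, and the boundary walk of a face orders the loose ends on it cyclically.

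By induction on $n$, we choose
\begin{itemize}
\item copies of $R_1,\dots,R_n$ in $U$,
\item a path in $U$ for each edge of $G$ formed by two stubs of these pieces,
\item an initial segment of such a path for each loose end,
\item a disc $D_f$ of index $1$ for each face $f$ of $G_n$.
\end{itemize}
The paths and segments avoid each other and the chosen copies, except for their ends in those copies. The discs $D_f$ are pairwise disjoint. Each $D_f$ meets the chosen subgraph exactly in its terminals, and these are the ends of the segments for the loose ends of $f$, in the same cyclic order. For $n=0$ we regard the sphere as the only face and use the initial $0$-disc.

For the induction step, note that $R_{n+1}$ and its incident edges lie in a single face $f$ of $G_n$. Cutting the sphere along the boundary of $f$ turns $f$ into a closed disc $D$, with the loose ends of $f$ as terminals. Number them as in $D_f$. If $n=0$, let $D$ instead be the complement of a small open disc which avoids $G_1$.

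For each face of $G_{n+1}$ inside $f$, place a small inner disc in that face and within $D$. Join it to the loose ends on that face by disjoint arcs, in their cyclic order. Together with $R_{n+1}$ and its incident edges, this forms a move in $D$.

Apply $(*)$ to the corresponding move in $D_f$. This yields a copy of $R_{n+1}$, together with the required extensions of the segments and the new paths and segments. Its inner discs serve as the discs for the new faces. All other faces keep their discs, and the induction step is complete.

The path for each edge is finished after finitely many steps and never changed afterwards. In the limit we obtain a topological embedding of $G$ in $U$.
\end{proof}

We now specify the pieces. Let $G\in\G$ have no infinite thread. Call an edge of $G$ \emph{free} if it lies in no thread and both its ends have degree at least $2$. Cut every free edge into two stubs.

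Each resulting component is a thread or a single vertex, possibly with some leaves of $G$ attached. It is therefore finite, and we call it a \emph{piece of $G$}. Let $\R$ be the set of all pieces of all such graphs $G$, up to isomorphism. This set is countable.

\begin{lemma}\label{lem:valid}
Every $\R$-network belongs to $\G$.
\end{lemma}

\begin{proof}
Let $U$ be an $\R$-network. For each piece $R$ in $U$, fix a graph $G_R\in\G$ of which it is a piece. Every vertex of $R$ has the same degree in $U$ as in $G_R$. Condition \ref{c:degree} follows, since no triangle passes through a junction.

Every edge of a step lies on a $4$-cycle in that step. Hence a step in $U$ contains no junction, and so it lies in a single piece $R$. Each of \ref{c:full}--\ref{c:prefix} concerns a connected union of steps and, at most, the degrees of its vertices. A violation in $U$ would therefore be a violation in some $G_R$.

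It remains to check \ref{c:start} and \ref{c:next}. Let $F'$ be a fan in $U$ with centre $v$ which either has order $\Delta+1$, or has order $\Delta$ and is centred at the exit of a step $F$. Since $\Delta>4$, the vertex $v$ lies in a piece $R$. Each stub at $v$ comes from a free edge, whose other end has degree at least $2$ in $G_R$. So $v$ has at least as many neighbours of degree at least $2$ in $G_R$ as in $U$. By Observation \ref{obs:fan}, there is a fan $F''$ in $G_R$ with the same centre and order as $F'$.

We claim that $F''$ is a step of a thread of $G_R$. If its order is $\Delta+1$, this follows from \ref{c:start}. Otherwise $F$ is contained in $R$. As $F$ has no vertex of degree one, it is contained in the thread in $R$. By Lemmas \ref{lem:thread} and \ref{lem:H}, it is one of the steps of this thread. By \ref{c:next} in $G_R$, the fan $F''$ is a step following $F$, which proves the claim.

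In particular, $F''$ is contained in $R$. By \ref{c:full} it contains all edges at $v$ and at the neighbours of $v$, in $G_R$ and hence in $U$. Thus $F'=F''$, and the required conclusion holds because it holds in $G_R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduction} (2)]
By Lemma \ref{lem:machine}, only countably many infinite computations $\alpha$ extend $\beta$. Let $U$ be the disjoint union of countably infinitely many copies of each of the following graphs:
\begin{enumerate}
\item the planar $\R$-network from Lemma \ref{lem:network} (2),
\item the graphs $H(\alpha)$ for these computations $\alpha$.
\end{enumerate}
Then $U$ is countable. It is planar by Lemma \ref{lem:H} and Theorem \ref{thm:ds}. It lies in $\G$ by Lemmas \ref{lem:H} and \ref{lem:valid}, since the graphs in $\C_e$ are connected.

Let $G\in\G$ be planar. By Lemma \ref{lem:thread}, each component of $G$ either is one of the graphs $H(\alpha)$ above, or has no infinite thread and is thus assembled from $\R$. Embedding different components in different copies shows that $G$ is a topological minor of $U$.

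For the class of all $\C_e$-free graphs, use the network from Lemma \ref{lem:network} (1) instead.
\end{proof}

This completes the proof of Theorem \ref{thm:reduction}, and hence of Theorem \ref{thm:main}.

\section{Universal graphs for the minor relation}\label{sec:minor}

\begin{proof}[Proof of Theorem \ref{thm:minor}]
Let $N$ be the largest order of a graph in $\C$. Let $Y$ be the tree consisting of three paths of length $N$ with a common end.

Suppose first that no member of $\C$ is a subgraph of $Y$. If we subdivide each edge of a graph of maximum degree at most $3$ exactly $N$ times, then all connected subgraphs with at most $N$ vertices embed in $Y$, so the result is $\C$-free. It therefore suffices to find a graph of maximum degree at most $3$ which contains all graphs, or all planar graphs, as minors, and which is planar in the second case.

For all graphs, take infinitely many disjoint rays and join them pairwise by independent edges. For planar graphs we use two results from \cite{dk}: some planar graph contains every planar graph as a minor, and every planar graph is a minor of a planar graph of maximum degree at most $3$.

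From now on suppose that some member of $\C$ is a subgraph of $Y$, so that no $\C$-free graph contains $Y$. It is enough to find countably many graphs in the class such that every connected member is a minor of one of them. We can then take infinitely many disjoint copies of each. There are only countably many finite graphs, so let $G$ be an infinite connected member. As $\C$ contains a star, the degrees in $G$ are bounded in terms of $\C$.

A cycle of length greater than $2N$, together with a ray leaving it, would contain $Y$. Hence the blocks of $G$ have bounded diameter, and so bounded order. Moreover, no block or cutvertex has three paths of length $N$ leaving it which are disjoint outside it. Indeed, joining their first vertices by a minimal tree in the block would give a graph containing $Y$.

It follows that the block tree of $G$ has one or two ends. It also follows that, for all but finitely many blocks along either end, the side branches have depth less than $N$ and hence bounded order. So $G$ is a finite graph with one or two infinite chains attached, each at a single vertex. A chain is a sequence of \emph{links}, which are finite connected graphs with two marked vertices, and consecutive links share one marked vertex. The links come from a finite list, so we may view each chain as an infinite word $w$ over a finite alphabet.

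Write $w=uvw'$, where $v$ and $w'$ begin with the same $N$ letters and every letter of $w'$ occurs in $v$. Replace $w$ by $uvvv\cdots$, and call the graph obtained by doing this for each chain $G'$.

The new word has the same first $N$ letters as $w$, and any $N$ consecutive letters in it also occur consecutively in $w$. Hence every connected subgraph of $G'$ with at most $N$ vertices embeds in $G$, and $G'$ is $\C$-free. Every block of $G'$ is a copy of a block of $G$, so $G'$ is planar if $G$ is. Since $w'$ is a subsequence of $vvv\cdots$, contracting the superfluous links shows that $G$ is a minor of $G'$. Finally, $G'$ has a finite description, so only countably many graphs $G'$ occur.
\end{proof}

\begin{remark}
Consider the tree of all sequences $s$ such that no number below the length of $s$ codes a proof of a contradiction from ZFC. It has an infinite branch if and only if ZFC is consistent. Theorem \ref{thm:reduction} thus gives a specific finite set $\C$ such that the planar $\C$-free graphs have a universal element for the topological minor relation if and only if ZFC is inconsistent. If ZFC is consistent, then this class has no universal element, but ZFC does not prove this.
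\end{remark}

\begin{remark}
We have made no attempt to minimise the degree bound $d$, and we do not know whether the two problems in Theorem \ref{thm:main} belong to $\Pi^1_1$. The classes constructed here are closed under taking subgraphs but not under taking topological minors. Our results therefore do not settle the question of Krill \cite{krill} about classes defined by an excluded topological minor.
\end{remark}

\begin{thebibliography}{99}

\bibitem{braunfeld}
S.~Braunfeld.
The undecidability of joint embedding and joint homomorphism for hereditary graph classes.
arXiv:1903.11932.

\bibitem{cherlin}
G.~Cherlin.
Forbidden substructures and combinatorial dichotomies: WQO and universality.
\emph{Discrete Math.} 311 (2011), 1543--1584.

\bibitem{cs}
G.~Cherlin and S.~Shelah.
Universal graphs with a forbidden subgraph: block path solidity.
arXiv:1404.5757.

\bibitem{css}
G.~Cherlin, S.~Shelah, and N.~Shi.
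Universal graphs with forbidden subgraphs and algebraic closure.
\emph{Adv. in Appl. Math.} 22 (1999), 454--491.

\bibitem{dk}
R.~Diestel and D.~K\"uhn.
A universal planar graph under the minor relation.
\emph{J. Graph Theory} 32 (1999), 191--206.

\bibitem{ds}
G.~A. Dirac and S.~Schuster.
A theorem of Kuratowski.
\emph{Indag. Math.} 16 (1954), 343--348.

\bibitem{huynh}
T.~Huynh, B.~Mohar, R.~\v{S}\'amal, C.~Thomassen, and D.~R. Wood.
Universality in minor-closed graph classes.
arXiv:2109.00327.

\bibitem{krill}
T.~Krill.
Universal graphs for the topological minor relation.
arXiv:2203.12643.

\bibitem{lehner}
F.~Lehner.
Universal planar graphs for the topological minor relation.
arXiv:2203.03477.

\bibitem{minsky}
M.~L. Minsky.
\emph{Computation: Finite and Infinite Machines}.
Prentice-Hall, 1967.

\bibitem{pach}
J.~Pach.
A problem of Ulam on planar graphs.
\emph{European J. Combin.} 2 (1981), 357--361.

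\bibitem{rogers}
H.~Rogers, Jr.
\emph{Theory of Recursive Functions and Effective Computability}.
McGraw-Hill, 1967.

\bibitem{sz}
R.~\v{S}\'amal and H.~Zamani.
Typical properties of countable graphs: flows and bridges.
arXiv:2609.28016.

\end{thebibliography}

\end{document}
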